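\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=cyan,urlcolor=cyan]{hyperref}
\usepackage[a4paper,lmargin=3cm,rmargin=3cm,tmargin=4cm,bmargin=4cm]{geometry}

\DeclareMathOperator{\Lip}{Lip}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\abs}[1]{\left|{#1}\right|}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\set}[1]{\left\{{#1}\right\}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\bwt}[1]{\beta\wt{#1}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\rcomp}[1]{#1^{\mathcal{R}}}
\newcommand{\ucomp}[1]{#1^{\mathcal{U}}}
\newcommand{\bwtf}{\mathsf{R}}
\newcommand{\bwtfp}{\mathsf{R}^+}
\newcommand{\opt}{\mathsf{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ball}{B_{\Lip_0(M)}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\theoremstyle{plain}
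\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Optimal De Leeuw representations by averaging]{Cyclical monotonicity and optimal De Leeuw representations: a proof by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a complete pointed metric space. Aliaga, Perneck\'a and Smith showed that, away from infinity and from the diagonal, the optimal De Leeuw representations of functionals on $\Lip_0(M)$ are characterised by cyclical monotonicity in the Lipschitz realcompactification of $M$. We give a short, self-contained proof of their theorem. Almost norming functions are obtained as averages of finitely many explicit functions, each of which is continuous by construction. Measurable potentials, Lusin's theorem and Matou\v{s}kov\'a's extension theorem are not needed. The same construction also leads to a direct proof of their Kantorovich-Rubinstein theorem for normal Hausdorff spaces.
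\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background and preliminaries}

Fix a complete metric space $(M,d)$ with a base point $0$. The real Lipschitz functions on $M$ that vanish at $0$, normed by their Lipschitz constant, form a Banach space $\Lip_0(M)$, whose closed unit ball we denote by $\ball$. Put $\wt{M}=\set{(x,y)\in M\times M : x\neq y}$. For $f\in\Lip_0(M)$, the function
\[
\Phi f(x,y)=\frac{f(x)-f(y)}{d(x,y)}
\]
is bounded and continuous on $\wt{M}$, so it extends continuously to the Stone-\v{C}ech compactification $\bwt{M}$. The resulting isometry $\Phi:\Lip_0(M)\to C(\bwt{M})$ goes back to de Leeuw \cite{deLeeuw}. A Radon measure $\mu$ on $\bwt{M}$ is a \emph{De Leeuw representation} of the functional $\Phi^*\mu:f\mapsto\int\Phi f\,d\mu$. It is \emph{optimal} if it is positive and $\norm{\Phi^*\mu}=\norm{\mu}$. All our measures are finite, and ``$\mu$ is concentrated on $C$'' means that $C$ is $\mu$-measurable and has null complement.

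Optimality is governed by the following notion from optimal transport.

\begin{definition}
Let $e$ be a metric on a set $X$. A set $C\subset X\times X$ is \emph{$e$-cyclically monotonic} if
\[
\sum_{k=1}^n e(x_k,y_k)\leq\sum_{k=1}^n e(x_k,y_{\sigma(k)})
\]
for all $n\in\NN$, all $(x_1,y_1),\ldots,(x_n,y_n)\in C$ and all permutations $\sigma$ of $\set{1,\ldots,n}$.
\end{definition}

Aliaga, Perneck\'a and Smith proved in \cite[Theorem 2.9]{APS1} that a positive measure concentrated on $\wt{M}$ is optimal exactly when it is concentrated on a $d$-cyclically monotonic set. In \cite[Theorem 4.15]{APS2} they extended this to measures concentrated on the points of $\bwt{M}$ that have two distinct coordinates in the Lipschitz realcompactification $\rcomp{M}$. Our purpose is to give a simpler proof of the latter result, which is Theorem \ref{th:main} below.

The difficult implication is that cyclical monotonicity gives optimality. The natural metric $\bar{d}$ on $\rcomp{M}$ is only lower semicontinuous, so the potential given by the classical formula of Rockafellar and R\"uschendorf \cite{Rockafellar,Ruschendorf} need not be continuous, and hence need not come from $\Lip_0(M)$. The proof in \cite{APS2} repairs this in three steps. First, Lusin's theorem and a semicontinuity argument produce a Borel potential \cite[Proposition 4.2]{APS2}. Next, a second application of Lusin's theorem makes it continuous on a large compact set. Finally, this restriction is extended by Matou\v{s}kov\'a's theorem \cite{Matouskova}, using a weak$^*$ closed embedding of $\rcomp{M}$ in $\Lip_0(M)^*$ \cite[Propositions 2.3 and 2.6]{APS2}.

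We avoid all three steps by using only chains of bounded length $N$ in the classical formula. The chains of length $N$ in a compact set form a compact space, and this allows us to replace $\bar{d}$ by a single continuous pseudometric. The potentials built from chains of lengths $0,\ldots,N-1$ are then continuous, and a telescoping sum shows that their average has the required increments up to an error of order $1/N$.

The ingredients have precedents. Our recursion is the Lax-Oleinik iteration behind the formula of \cite{Rockafellar,Ruschendorf}. The averaging is borrowed from ergodic optimisation, where it shows that a function is cohomologous to its Birkhoff averages \cite[Section 1]{Bochi}. Closing up a long chain at bounded cost is also a step in Beiglb\"ock's proof, via the pointwise ergodic theorem, that cyclically monotonic transport plans on Polish spaces are optimal \cite{Beiglbock}; see \cite{ST} for a proof by measurable potentials. Approximating a metric from below by continuous pseudometrics is standard in the theory of extended metric-topological spaces \cite{AES,Savare}. Lastly, Haller, Kaasik and Ostrak \cite[Corollary 2.6]{HKO} characterise optimal finitely additive measures on $\wt{M}$ by an approximate form of cyclical monotonicity. Their condition concerns subsets of $\wt{M}$, and so does not address the passage from $\rcomp{M}$ back to $M$ that is at issue here.

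\subsection{Plan of the paper}

Section \ref{sec:prelim} contains the definitions needed to state the theorem, and Section \ref{sec:main} contains the whole of its proof. Section \ref{sec:KR} is a supplement, in which the same construction is used to recover the Kantorovich-Rubinstein theorem of \cite[Theorem 4.3]{APS2}. We do not revisit the applications of these two theorems given in \cite{APS2}.

\section{Topological and metric preliminaries}\label{sec:prelim}

\subsection{Admissible metrics}\label{subsec:admissible}

Let $X$ be a Hausdorff space and let $e$ be a metric on $X$, which need not induce the topology. Words such as open, compact and continuous always refer to the given topology. We write $\LL=\LL(X,e)$ for the convex set of all continuous $1$-$e$-Lipschitz functions $X\to\RR$, and we call $e$ \emph{admissible} if
\[
e(x,y)=\sup_{f\in\LL}\abs{f(x)-f(y)},\qquad x,y\in X.
\]
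For a non-empty finite set $F\subset\LL$, put
\[
e_F(x,y)=\max_{f\in F}\abs{f(x)-f(y)}.
\]
This is a continuous pseudometric with $e_F\leq e$, so every $1$-$e_F$-Lipschitz function belongs to $\LL$. Admissibility says that $e_F$ increases pointwise to $e$ as $F$ increases.

\subsection{The Lipschitz realcompactification}

We use the notation of \cite{APS2}. The uniform compactification $\ucomp{M}$ is the compactification of $M$ to which all bounded Lipschitz functions extend continuously, and whose points are separated by these extensions \cite{Woods}. The function $\rho=d(\cdot,0)$ extends continuously to $\ucomp{\rho}:\ucomp{M}\to[0,\infty]$, and the \emph{Lipschitz realcompactification} \cite{GM} is the open subspace $\rcomp{M}$ on which $\ucomp{\rho}$ is finite. Each $f\in\ball$ satisfies $\abs{f}\leq\rho$, so by truncation it has a unique continuous extension $\rcomp{f}:\rcomp{M}\to\RR$. Set
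\[
\bar{d}(\xi,\eta)=\sup_{f\in\ball}\abs{\rcomp{f}(\xi)-\rcomp{f}(\eta)},\qquad \xi,\eta\in\rcomp{M}.
\]
This is a metric that extends $d$, and it is admissible by its very definition. Since $\bar{d}(\cdot,0)=\rcomp{\rho}$ is continuous, compact subsets of $\rcomp{M}$ are $\bar{d}$-bounded. If $g\in\LL(\rcomp{M},\bar{d})$, then $f=g|_M-g(0)$ belongs to $\ball$, and $g=\rcomp{f}+g(0)$ by density.

The coordinate projections and the function $d$ on $\wt{M}$ extend continuously to maps $\pp_1,\pp_2:\bwt{M}\to\ucomp{M}$ and $d:\bwt{M}\to[0,\infty]$. Write $\pp=(\pp_1,\pp_2)$ and
\[
\bwtf=\pp^{-1}(\rcomp{M}\times\rcomp{M}),\qquad
\bwtfp=\set{\zeta\in\bwtf:\pp_1(\zeta)\neq\pp_2(\zeta)},\qquad
\opt=\set{\zeta\in\bwt{M}:\norm{\Phi^*\delta_\zeta}=1},
\]
where $\delta_\zeta$ is the Dirac measure at $\zeta$. The sets $\bwtf$ and $\bwtfp$ are open.

The inequality $d\leq\rcomp{\rho}\circ\pp_1+\rcomp{\rho}\circ\pp_2$ holds on $\wt{M}$, hence on $\bwtf$ by continuity, so $d$ is finite on $\bwtf$. By continuity again,
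\begin{equation}\label{eq:increment}
d(\zeta)\,\Phi f(\zeta)=\rcomp{f}(\pp_1(\zeta))-\rcomp{f}(\pp_2(\zeta)),\qquad \zeta\in\bwtf,\ f\in\ball.
\end{equation}
Taking the supremum over $f$ gives $d(\zeta)\norm{\Phi^*\delta_\zeta}=\bar{d}(\pp(\zeta))$. In particular,
\begin{equation}\label{eq:agree}
d=\bar{d}\circ\pp\quad\text{on }\bwtf\cap\opt .
\end{equation}

\section{Optimal representations and cyclical monotonicity}\label{sec:main}

\subsection{Approximate potentials}

In this subsection $e$ is an admissible metric on a Hausdorff space $X$. We start with a standard observation.

\begin{lemma}\label{lm:easy}
Let $C\subset X\times X$, and suppose that there are $f_m\in\LL$ such that $f_m(x)-f_m(y)\to e(x,y)$ for every $(x,y)\in C$. Then $C$ is $e$-cyclically monotonic.
\end{lemma}

\begin{proof}
For $(x_1,y_1),\ldots,(x_n,y_n)\in C$ and a permutation $\sigma$, let $m\to\infty$ in
\[
\sum_{k=1}^n\big(f_m(x_k)-f_m(y_k)\big)=\sum_{k=1}^n\big(f_m(x_k)-f_m(y_{\sigma(k)})\big)\leq\sum_{k=1}^n e(x_k,y_{\sigma(k)}).\qedhere
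\]
\end{proof}

Our main tool is a converse for compact sets.

\begin{proposition}\label{pr:key}
Let $K$ be a non-empty compact space and let $p=(p_1,p_2):K\to X\times X$ be continuous. Suppose that $c=e\circ p$ is continuous, that $p_1(K)\cup p_2(K)$ is $e$-bounded, and that $p(K)$ is $e$-cyclically monotonic. Then for every $\ep>0$ there is $g\in\LL$ such that
\[
g(p_1(\zeta))-g(p_2(\zeta))\geq c(\zeta)-\ep\qquad\text{for all }\zeta\in K.
\]
\end{proposition}

\begin{proof}
Fix $D$ greater than the $e$-diameter of $p_1(K)\cup p_2(K)$, and an integer $N\geq D/\ep$. Given $\zeta_1,\ldots,\zeta_N\in K$, write $p(\zeta_k)=(x_k,y_k)$. Cyclical monotonicity gives
\[
\sum_{k=1}^N c(\zeta_k)-\sum_{k=1}^{N-1}e(x_k,y_{k+1})\leq e(x_N,y_1)<D.
\]
For non-empty finite $F\subset\LL$, consider the set of all $(\zeta_1,\ldots,\zeta_N)\in K^N$ that satisfy
\begin{equation}\label{eq:chain}
\sum_{k=1}^N c(\zeta_k)-\sum_{k=1}^{N-1}e_F(x_k,y_{k+1})<D.
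\end{equation}
These sets are open and increase with $F$, and they cover $K^N$ because $e$ is admissible. By compactness, we can fix one $F$ for which \eqref{eq:chain} holds on all of $K^N$.

Define functions on $X$ by $g_0=0$ and
\[
g_{n+1}(z)=\max_{\zeta\in K}\big[\,g_n(p_2(\zeta))+c(\zeta)-e_F(p_1(\zeta),z)\,\big].
\]
By induction, each maximum exists and each $g_n$ is $1$-$e_F$-Lipschitz, hence belongs to $\LL$. Unwinding the recursion and using \eqref{eq:chain}, we get
\[
g_N(z)=\max_{\zeta_1,\ldots,\zeta_N\in K}\bigg[\sum_{k=1}^N c(\zeta_k)-\sum_{k=1}^{N-1}e_F(x_k,y_{k+1})-e_F(x_N,z)\bigg]<D,\qquad z\in X.
\]
Now put $g=\frac1N(g_0+\cdots+g_{N-1})\in\LL$. Let $\zeta\in K$ and $p(\zeta)=(x,y)$. Taking $z=x$ in the recursion shows that $g_{n+1}(x)-g_n(y)\geq c(\zeta)$ for every $n$. As $g_0=0$, it follows that
\[
N\big(g(x)-g(y)\big)=\sum_{n=0}^{N-1}\big(g_{n+1}(x)-g_n(y)\big)-g_N(x)\geq Nc(\zeta)-D\geq N(c(\zeta)-\ep).\qedhere
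\]
\end{proof}

\subsection{The characterisation}

We can now prove the main theorem. For the easy, forward implication we use a condensed form of the argument in \cite[Lemmas 4.7 and 4.8]{APS2}.

\begin{theorem}[{\cite[Theorem 4.15]{APS2}}]\label{th:main}
Let $\mu$ be a positive Radon measure on $\bwt{M}$ that is concentrated on $\bwtfp$. Then the following are equivalent:
\begin{enumerate}
\item[\upshape(i)] $\mu$ is optimal;
\item[\upshape(ii)] $\mu$ is concentrated on some $C\subset\bwtfp\cap\opt$ for which $\pp(C)$ is $\bar{d}$-cyclically monotonic.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $\norm{\mu}=1$.

(i)$\Rightarrow$(ii): Choose $f_m\in\ball$ with $\int(1-\Phi f_m)\,d\mu\leq2^{-m}$. The integrands are non-negative and have an integrable sum, so $\mu$ is concentrated on the Borel set
\[
C=\set{\zeta\in\bwtfp:\Phi f_m(\zeta)\to1}.
\]
Clearly $C\subset\opt$. By \eqref{eq:increment} and \eqref{eq:agree}, we have $\rcomp{f_m}(\xi)-\rcomp{f_m}(\eta)\to\bar{d}(\xi,\eta)$ for every $(\xi,\eta)\in\pp(C)$. So $\pp(C)$ is $\bar{d}$-cyclically monotonic by Lemma \ref{lm:easy}.

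(ii)$\Rightarrow$(i): Let $0<\ep<1$ and choose a compact set $K\subset C$ with $\mu(K)>1-\ep$. By \eqref{eq:agree}, the function $\bar{d}\circ\pp$ agrees on $K$ with the continuous function $d$. Since $K\subset\bwtfp$, its minimum $a$ on $K$ is positive. The set $\pp_1(K)\cup\pp_2(K)$ is compact, hence $\bar{d}$-bounded. Thus Proposition \ref{pr:key}, applied to $(\rcomp{M},\bar{d})$ with error $a\ep$, gives $f\in\ball$ such that
\[
\rcomp{f}(\pp_1(\zeta))-\rcomp{f}(\pp_2(\zeta))\geq d(\zeta)-a\ep\geq(1-\ep)\,d(\zeta),\qquad\zeta\in K.
\]
By \eqref{eq:increment}, $\Phi f\geq1-\ep$ on $K$. As $\Phi f\geq-1$ everywhere,
\[
\norm{\Phi^*\mu}\geq\int\Phi f\,d\mu\geq(1-\ep)^2-\ep .
\]
Letting $\ep\to0$ gives $\norm{\Phi^*\mu}=1$.
\end{proof}

\begin{remark}
The proof of (i)$\Rightarrow$(ii) works unchanged with $\bwtf$ in place of $\bwtfp$; compare \cite[Corollary 4.13]{APS2}. In the converse, the diagonal is excluded only to ensure that $a>0$, and it does have to be excluded (see also \cite[Example 4.14]{APS2}). For instance, let $M=[0,1]$, let $\zeta\in\bwt{M}$ be a cluster point of the pairs $(1/n,0)$, and let $\zeta'$ be its image under the continuous extension of $(x,y)\mapsto(y,x)$. Then $\Phi\rho(\zeta)=1$ and $\Phi^*\delta_{\zeta'}=-\Phi^*\delta_\zeta$. Both points lie in $\opt$ and are mapped by $\pp$ to $(0,0)$, yet $\delta_\zeta+\delta_{\zeta'}$ represents the zero functional.
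\end{remark}

\section{The Kantorovich-Rubinstein theorem}\label{sec:KR}

The proof of \cite[Theorem 4.3]{APS2} relies on Borel potentials, on Matou\v{s}kov\'a's theorem and on a duality theorem of Edwards \cite{Edwards}. Here we derive it from Proposition \ref{pr:key} and basic measure theory and functional analysis. We first check that its hypotheses imply admissibility. This is the two-point case of \cite[Theorem 2.4]{Matouskova}, and we include the Urysohn-type argument for completeness.

\begin{lemma}[{cf.\ \cite[Theorem 2.4]{Matouskova}}]\label{lm:urysohn}
Let $X$ be a normal Hausdorff space. Let $e$ be a metric on $X$ such that $\set{x\in X:e(x,A)\leq r}$ is closed whenever $A\subset X$ is closed and $r>0$. Then $e$ is admissible.
\end{lemma}

\begin{proof}
Let $a,b\in X$ and $0<r<e(a,b)$, and put $Q=\set{rq:q\in\QQ\cap[0,1]}$. Following an enumeration of $Q$, we construct closed sets $A_t,B_t$, $t\in Q$, such that
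\[
A_t\cup B_t=X\qquad\text{and}\qquad e(A_s,B_t)>t-s\quad\text{whenever }s<t.
\]
Start with $A_0=\set{a}$, $B_r=\set{b}$ and $B_0=A_r=X$. Suppose that the sets have been defined for the indices in a finite set $T\supset\set{0,r}$, and let $t\in Q\setminus T$. Choose $\eta>0$ such that $e(A_s,B_u)>u-s+2\eta$ for all $s<u$ in $T$. Then
\[
\bigcup_{s\in T,\,s<t}\set{x:e(x,A_s)\leq t-s+\eta}
\qquad\text{and}\qquad
\bigcup_{u\in T,\,u>t}\set{x:e(x,B_u)\leq u-t+\eta}
\]
are disjoint closed sets. Enclose them in disjoint open sets $U$ and $V$, respectively, and put $B_t=X\setminus U$ and $A_t=X\setminus V$. This completes the construction.

Let $f(x)=\inf\set{t\in Q:x\in A_t}\in[0,r]$. Since $A_s\cap B_t=\varnothing$ for $s<t$, we have $f\leq t$ on $A_t$ and $f\geq t$ on $B_t$. Hence $f(a)=0$ and $f(b)=r$. Moreover, for $\alpha\in[0,r]$ the sets
\[
\set{f<\alpha}=\bigcup_{t<\alpha}(X\setminus B_t)\qquad\text{and}\qquad\set{f>\alpha}=\bigcup_{t>\alpha}(X\setminus A_t)
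\]
are open, so $f$ is continuous. If $f(x)<s<t<f(y)$ with $s,t\in Q$, then $x\in A_s$ and $y\in B_t$, so $e(x,y)>t-s$. Thus $f\in\LL$, and the lemma follows.
\end{proof}

Given Radon probability measures $\mu,\nu$ on $X$, let $\Pi(\mu,\nu)$ be the set of Radon probability measures on $X\times X$ with marginals $\mu$ and $\nu$. By Lemma \ref{lm:urysohn}, the next theorem contains \cite[Theorem 4.3]{APS2}. It applies to $(\rcomp{M},\bar{d})$ even without that lemma. The duality formula for admissible metrics is known (see \cite[Section 2.4]{Savare}), and we prove it by a version of the usual Hahn-Banach argument.

\begin{theorem}[{cf.\ \cite[Theorem 4.3]{APS2}}]\label{th:KR}
Let $e$ be an admissible metric on a completely regular Hausdorff space $X$. Let $\mu,\nu$ be Radon probability measures on $X$ such that $\int e(\cdot,x_0)\,d(\mu+\nu)<\infty$ for some $x_0\in X$. Then
\begin{equation}\label{eq:KR}
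\min_{\pi\in\Pi(\mu,\nu)}\int e\,d\pi=\sup_{f\in\LL}\int f\,d(\mu-\nu),
\end{equation}
and $\pi\in\Pi(\mu,\nu)$ attains the minimum if and only if it is concentrated on an $e$-cyclically monotonic set.
\end{theorem}

\begin{proof}
The metric $e$ is lower semicontinuous, hence Borel. Denote the right-hand side of \eqref{eq:KR} by $S$. Every $\pi\in\Pi(\mu,\nu)$ satisfies $0\leq S\leq\int e\,d\pi<\infty$.

\emph{Duality.} Regard $\mu$ and $\nu$ as measures on $Y=\beta X$. Let $F$ range over the non-empty finite sets of bounded functions in $\LL$. Each $e_F$ extends to a continuous pseudometric on $Y$, and by truncation we still have $e_F\uparrow e$ on $X\times X$. For $h\in C(Y\times Y)$, put
\[
q(h)=\inf\set{\int u\,d\mu-\int v\,d\nu+tS},
\]
where the infimum is over all $u,v\in C(Y)$, $t>0$ and $F$ such that
\[
h(x,y)\leq u(x)-v(y)+t\,e_F(x,y),\qquad x,y\in Y.
\]
Given such $u,v,t,F$, the function $f(y)=\min_{x\in Y}(u(x)+t\,e_F(x,y))$ satisfies $v-\norm{h}_\infty\leq f\leq u$ and $-f|_X/t\in\LL$. Therefore
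\[
\int u\,d\mu-\int v\,d\nu+tS\geq\int f\,d(\mu-\nu)+tS-\norm{h}_\infty\geq-\norm{h}_\infty .
\]
So $q$ is real-valued. It is sublinear because $t\,e_F+t'e_{F'}\leq(t+t')\,e_{F\cup F'}$.

By the Hahn-Banach theorem there is a linear functional $\pi\leq q$. Since $q(h)\leq0$ for $h\leq0$, it is positive, and so it is a Radon measure on $Y\times Y$. Testing $\pi\leq q$ on $\pm u(x)$, $\pm v(y)$ and $e_F$ shows that $\pi$ has marginals $\mu$ and $\nu$, and that $\int e_F\,d\pi\leq S$ for every $F$. As $\mu$ and $\nu$ are concentrated on a $\sigma$-compact subset of $X$, we may regard $\pi$ as an element of $\Pi(\mu,\nu)$. For Radon measures, monotone convergence holds for increasing nets of non-negative continuous functions (apply \cite[Lemma 7.2.6]{Bogachev} to truncations). Hence $\int e\,d\pi=\sup_F\int e_F\,d\pi\leq S$, which proves \eqref{eq:KR}.

\emph{Necessity.} Let $\pi$ attain the minimum, and choose $f_m\in\LL$ with
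\[
\int\big(e(x,y)-f_m(x)+f_m(y)\big)\,d\pi(x,y)\leq2^{-m}.
\]
The integrands are non-negative, so they tend to $0$ almost everywhere, and Lemma \ref{lm:easy} applies.

\emph{Sufficiency.} Let $\pi\in\Pi(\mu,\nu)$ be concentrated on an $e$-cyclically monotonic set $C$, and let $\ep>0$. By inner regularity and Lusin's theorem, there is a non-empty compact set $K\subset C$ on which $e$ is continuous and $e(x,x_0)+e(y,x_0)$ is bounded, and whose complement $K^c$ satisfies $\int_{K^c}e\,d\pi<\ep$. Proposition \ref{pr:key}, with $p$ the inclusion map, gives $g\in\LL$ such that $g(x)-g(y)\geq e(x,y)-\ep$ on $K$. Consequently
\[
S\geq\int\big(g(x)-g(y)\big)\,d\pi(x,y)\geq\int_K e\,d\pi-\ep-\int_{K^c}e\,d\pi\geq\int e\,d\pi-3\ep .
\]
As $\ep$ was arbitrary, $\pi$ attains the minimum.
\end{proof}

\end{document}
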